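\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assu}[theorem]{Assumption}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\gt}{\mathfrak{t}}
\newcommand{\gE}{\mathfrak{E}}
\newcommand{\gJ}{\mathfrak{J}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\RRe}{Re}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\begin{document}

\title[Maximal regularity for dynamical boundary conditions]
{An elementary proof of maximal parabolic regularity for dynamical boundary
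conditions and source terms on interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{maximal parabolic regularity, dynamical boundary condition,
nonsmooth geometry, implicit Euler scheme, weak type estimate}
\subjclass[2020]{35K20, 35B65, 35R05, 47D06}

\begin{abstract}
Ter Elst, Meyries and Rehberg proved maximal parabolic regularity in $L^p$ for
divergence form operators with rough coefficients and dynamical conditions on
a part of the boundary and on an interface.
We give a short, self-contained proof of their theorem.
Truncating the implicit Euler scheme at every time step turns the $L^2$-estimate
for the discrete time derivative into a weak type $(1,1)$ estimate.
Applied twice, this argument yields all exponents in space and in time.
Neither Lamberton's theorem nor any other result on maximal regularity is used.
\end{abstract}

\maketitle

\section{Introduction}\label{s-intro}

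The subject of this note is the parabolic problem
\begin{alignat}{2}
\varepsilon \partial_t u-\nabla \cdot \mu \nabla u & = f_\Omega
  & \qquad & \text{in } J \times (\Omega \setminus \Sigma), \label{e-first}\\
u & = 0 && \text{on } J \times (\partial \Omega \setminus \Gamma), \\
\varepsilon \partial_t u+\nu \cdot \mu \nabla u & = f_\Gamma
  && \text{on } J \times \Gamma, \\
\varepsilon \partial_t u+[\nu_\Sigma \cdot \mu \nabla u] & = f_\Sigma
  && \text{on } J \times \Sigma, \\
u(0) & = 0 && \text{in } \Omega \cup \Gamma, \label{e-last}
\end{alignat}
where $J=(0,T)$ and $\Omega$ is a bounded domain in $\R^d$.
The boundary has to be Lipschitz only near the closure of its dynamical
part $\Gamma$.
The interface $\Sigma$, across which the conormal derivative jumps, is a
$(d-1)$-set.
The matrix $\mu$ is real, bounded and elliptic, but need not be symmetric or
continuous, and $\varepsilon$ is measurable and lies between two positive
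constants.

Ter Elst, Meyries and Rehberg \cite{EMR} write \eqref{e-first}--\eqref{e-last}
as $\varepsilon u'+A_pu=f$ in a Lebesgue space $\LL^p$ whose measure is the sum
of a volume and a surface part.
Their main result, \cite[Theorem~3.4]{EMR}, states that $\varepsilon^{-1}A_p$
has maximal parabolic regularity on $\LL^p$ for all $p\in(1,\infty)$.
We prove it in Theorem~\ref{t-main}, under the same hypotheses, for all
exponents in time and with the same temporal weights.

Several routes to this result are known.
In \cite{EMR} the decisive step is an appeal to the theorem of Lamberton
\cite{Lam}, which rests on dilation and transference.
B\"ohnlein, Egert and Rehberg \cite{BER}, who also admit complex coefficients,
go through a Bellman function, a bilinear embedding and the
$H^\infty$-calculus.
The most elementary substitute for Lamberton's theorem that we know of is due
to Egert, Giesselmann and Hoffmann \cite{EGH}.
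In the nonsymmetric case they start from a semigroup which is
$L^p$-contractive on a complex sector, and show that this property passes to
Yosida-type approximations.
Then they differentiate a nonlinear functional along solutions, estimate the
outcome for even $p$ by polarization and Bernstein's inequality, and
interpolate.
This gives explicit constants if the exponents in time and space agree.
Other exponents in time are classically reached by vector-valued
Calder\'on--Zygmund theory, see \cite{Dor}.

Let us describe the present approach.
The implicit Euler scheme has the form $u_n=Ru_{n-1}+f_n$, where $R$ is a
resolvent, and the task is to bound the differences $u_n-u_{n-1}$ in terms
of~$f$.
In $L^2$ this is Parseval's identity.
Now run the scheme again, but at each step take away as much as possible up to
the height $\lambda$.
Call the part taken away $g_n$, and the rest $w_n$.
Since $R$ is an $L^1$-contraction, $\|g\|_1\le\|f\|_1$.
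A rest remains only where $|g_n|=\lambda$.
So $w$, and with it $w_n-w_{n-1}$, lives on a set whose measure is of order
$\|f\|_1/\lambda$, while the $L^2$-estimate applies to $g$.
This is a weak type $(1,1)$ estimate, and interpolation and duality give
all~$p$.
The same argument, with the $L^p$-norm in place of the modulus, changes the
exponent in time.
Thus one finite recursion replaces both Lamberton's theorem and the singular
integral theory.
Of the elliptic operator it needs only the Lax--Milgram estimate in $L^2$ and
the weak maximum principle; analyticity in $L^p$ is not an input.

The ideas behind this recursion have earlier sources.
Ouyang, Spector and Stockdale \cite{OSS} proved a weak type estimate for the
Riesz transform by writing $f=g+Bw$, with $g$ bounded and $w$ supported on a
small set, and by using the locality of the gradient.
Abstract versions are in \cite{CJLL}, \cite{Ouh} and \cite{BHV}.
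The last paper traces the decomposition back to Br\'ezis and Strauss
\cite{BS}, and constructs it from resolvents and radial truncations by a fixed
point argument and a passage to the limit.
Our Proposition~\ref{p-extra} is a discrete instance of this principle, in
which $B$ is the whole parabolic operator and the local operator is the time
derivative.
Because the scheme is causal, the decomposition can simply be written down.
It then becomes a variant of the filling scheme of ergodic theory, see
\cite{CO} and \cite{Cha}.
We are not aware of an earlier application of these ideas to maximal parabolic
regularity.

\medskip

Section~\ref{s-elliptic} constructs the operator, without relying on any result
of \cite{EMR}.
Section~\ref{s-parabolic} contains the recursion and the proof of the theorem,
and Section~\ref{s-conclud} comments on the scope of the method.

\section{The elliptic operator on $\LL^p$}\label{s-elliptic}

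The spaces and operators in this section are those of \cite{EMR}, and the
techniques are standard.

\subsection{Notation}
We fix a bounded domain $\Omega\subset\R^d$ with $d\ge2$, a relatively open set
$\Gamma\subset\partial\Omega$ and a Borel set $\Sigma\subset\Omega$.
Either set may be empty.
Function spaces are complex, $B(x,r)$ is an open ball and $\mathcal H_{d-1}$ is
the Hausdorff measure of dimension $d-1$.
The constant $c$ may change from line to line.

\subsection{The function spaces}
The geometric hypotheses are as follows.

\begin{assu}\label{a-gamma}
Each $x\in\overline\Gamma$ has an open neighbourhood $\mathcal V$ with a
bi-Lipschitz map $F$ from $\mathcal V$ onto $(-1,1)^d$ such that $F(x)=0$ and
$F(\Omega\cap\mathcal V)=(-1,1)^{d-1}\times(-1,0)$.
\end{assu}

\begin{assu}\label{a-sigma}
There are $c_1,c_2>0$ with
$c_1r^{d-1}\le\mathcal H_{d-1}(B(x,r)\cap\Sigma)\le c_2r^{d-1}$
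whenever $x\in\Sigma$ and $0<r<1$.
\end{assu}

Fix finitely many such charts $(\mathcal V_j,F_j)$ which cover
$\overline\Gamma$, and let $\rho$ be the restriction of $\mathcal H_{d-1}$ to
$\Gamma\cup\Sigma$.
Each $F_j$ maps $\Gamma\cap\mathcal V_j$ into a hyperplane.
Together with Assumption~\ref{a-sigma} and the boundedness of $\Omega$, this
shows that $\rho$ is finite and that
\begin{equation}\label{e-growth}
\rho(B(x,r))\le c\,r^{d-1}\qquad(x\in\R^d,\ r>0).
\end{equation}
In particular, $\Gamma\cup\Sigma$ is a Lebesgue null set.

\begin{definition}
For $p\in[1,\infty]$ put
\[
\LL^p=L^p(\Omega\cup\Gamma;dx+d\rho)=L^p(\Omega)\oplus L^p(\Gamma\cup\Sigma;d\rho).
\]
Let $U$ be the open set $\R^d\setminus(\partial\Omega\setminus\Gamma)$, and let
$W^{1,2}_\Gamma$ be the closure of $C_c^\infty(U)|_\Omega$ in $W^{1,2}(\Omega)$.
For $u\in W^{1,2}_\Gamma$ let $M_ru(x)$ be the mean of $u$ over
$B(x,r)\cap\Omega$.
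We set $(\tr u)(x)=\lim_{r\to0}M_ru(x)$ at those $x\in\Gamma\cup\Sigma$ where
the limit exists, and $\gJ u=(u,\tr u)$.
\end{definition}

\begin{lemma}\label{l-trace}
\mbox{}
\begin{enumerate}
\item The trace of each $u\in W^{1,2}_\Gamma$ exists $\rho$-a.e., and
$\gJ\colon W^{1,2}_\Gamma\to\LL^2$ is continuous and injective with dense range.
\item Let $\Phi\colon\R\to\R$ be smooth with $\Phi(0)=0$ and $\Phi'$ bounded.
If $u\in W^{1,2}_\Gamma$ is real, then $\Phi(u)\in W^{1,2}_\Gamma$,
$\nabla\Phi(u)=\Phi'(u)\nabla u$ and $\gJ\Phi(u)=\Phi(\gJ u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
`(i)'.
Choose $\chi_j\in C_c^\infty(\mathcal V_j)$ with $\sum_j\chi_j=1$ near
$\overline\Gamma$, and a ball $B_0$ containing $\overline\Omega$ and the
supports of the $\chi_j$.
Let $\sigma_j\colon\mathcal V_j\to\mathcal V_j$ be the map which reads
$(y',y_d)\mapsto(y',-|y_d|)$ in the chart $F_j$.
For $u\in C_c^\infty(U)$ set
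\[
\gE u=\mathbf 1_\Omega\Big(1-\sum_j\chi_j\Big)u+\sum_j\chi_j\,(u\circ\sigma_j).
\]
The first term has compact support in $\Omega$.
Even reflections and bi-Lipschitz changes of variables are bounded on $W^{1,2}$.
Hence $\gE$ extends to a bounded operator from $W^{1,2}_\Gamma$ into
$W^{1,2}_0(B_0)$, with $\gE u=u$ on $\Omega$.
For $u\in W^{1,2}_\Gamma$ put
\[
Gu(x)=\int_{B_0}|x-y|^{1-d}\,|\nabla\gE u(y)|\,dy .
\]
The Cauchy--Schwarz inequality gives
\[
Gu(x)^2\le\int_{B_0}|x-y|^{\frac12-d}\,dy\,
  \int_{B_0}|x-y|^{\frac32-d}\,|\nabla\gE u(y)|^2\,dy .
\]
The first factor is bounded in $x$.
Summing \eqref{e-growth} over dyadic annuli shows that
$\int|x-y|^{\frac32-d}\,d\rho(x)$ is bounded in $y$.
Therefore
\begin{equation}\label{e-G}
\|Gu\|_{L^2(d\rho)}\le c\,\|u\|_{W^{1,2}(\Omega)} .
\end{equation}

Every $v\in W^{1,1}_0(B_0)$ satisfies
$|v(x)|\le c\int_{B_0}|x-y|^{1-d}|\nabla v(y)|\,dy$ for a.e.\ $x$, see
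\cite[Lemma~7.14]{GT}.
So $|u|\le c\,Gu$ a.e.\ in $\Omega$.
The mean of $|\cdot-y|^{1-d}$ over $B(x,r)$ is at most $c\,|x-y|^{1-d}$, as one
sees by distinguishing the cases $|x-y|\ge2r$ and $|x-y|<2r$.
Moreover, $\liminf_{r\to0}r^{-d}|B(x,r)\cap\Omega|$ has a positive lower bound
on $\Gamma\cup\Sigma$, by the charts and because $\Sigma\subset\Omega$.
Consequently
\begin{equation}\label{e-means}
\limsup_{r\to0}|M_ru(x)|\le c\,Gu(x)\qquad(x\in\Gamma\cup\Sigma).
\end{equation}
Now take $u_k\in C_c^\infty(U)$ with $u_k\to u$ in $W^{1,2}(\Omega)$.
By \eqref{e-G} we may assume that $G(u-u_k)\to0$ $\rho$-a.e.
By \eqref{e-means},
$\limsup_{r\to0}|M_ru(x)-u_k(x)|\le c\,G(u-u_k)(x)$ for all $k$.
So $\tr u$ exists and equals $\lim_ku_k$ $\rho$-a.e.
The continuity of $\gJ$ follows from \eqref{e-G} and \eqref{e-means}, and the
injectivity is obvious.
The range is dense since $C_c^\infty(U)$ is dense in $L^2$ of any finite Borel
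measure on $U$.

`(ii)'.
Take the $u_k$ real and convergent a.e.\ in $\Omega$.
Then $\Phi(u_k)\in C_c^\infty(U)$ and $\gJ\Phi(u_k)=\Phi(\gJ u_k)$.
One has $\Phi(u_k)\to\Phi(u)$ and $\Phi'(u_k)\nabla u_k\to\Phi'(u)\nabla u$ in
$L^2(\Omega)$, and $\Phi(\gJ u_k)\to\Phi(\gJ u)$ in $\LL^2$.
The claim follows from the continuity of $\gJ$.
\end{proof}

From now on we identify $u$ with $\gJ u$.

\subsection{The operator and its resolvent}

\begin{assu}\label{a-coeff}
The function $\mu\colon\Omega\to\R^{d\times d}$ is measurable, and there are
$\mu_\bullet,\mu^\bullet>0$ with $|\mu(x)\xi|\le\mu^\bullet|\xi|$ and
$\mu(x)\xi\cdot\xi\ge\mu_\bullet|\xi|^2$ for all $x\in\Omega$ and $\xi\in\R^d$.
The function $\varsigma\colon\Omega\cup\Gamma\to(0,\infty)$ is measurable with
$\varsigma,\varsigma^{-1}\in\LL^\infty$.
\end{assu}

For $u,v\in W^{1,2}_\Gamma$ let
$\gt[u,v]=\int_\Omega\mu\nabla u\cdot\overline{\nabla v}\,dx$.
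With $\kappa=\mu^\bullet/\mu_\bullet$ one has
\begin{equation}\label{e-sector}
\RRe\gt[u,u]\ge\mu_\bullet\|\nabla u\|_{L^2(\Omega)}^2
\qquad\text{and}\qquad
|\gt[u,u]|\le\kappa\RRe\gt[u,u].
\end{equation}
The operator $A_2$ in $\LL^2$ is defined by declaring that $A_2u=f$ if
$u\in W^{1,2}_\Gamma$ and $\gt[u,v]=(f,v)_{\LL^2}$ for all
$v\in W^{1,2}_\Gamma$.
As in \cite{EMR}, we absorb $\varsigma$ into the measure.
Let $\LL^p_\varsigma$ be the space $\LL^p$ with the equivalent norm given by
$dm=\varsigma^{-1}(dx+d\rho)$, and let $(\cdot,\cdot)$ be the inner product of
$\LL^2_\varsigma$.
Since $(f,v)_{\LL^2}=(\varsigma f,v)$, the operator
\[
\Lambda=\varsigma A_2
\]
is the one defined by the same form $\gt$ in $\LL^2_\varsigma$.

\begin{lemma}\label{l-resolvent}
\mbox{}
\begin{enumerate}
\item If $\RRe\zeta>0$, then $\zeta+\Lambda$ is invertible, and
$\zeta(\zeta+\Lambda)^{-1}$ has norm at most $1+\kappa$ on $\LL^2_\varsigma$.
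\item For all $h>0$ and $p\in[1,\infty]$ the operator $R_h=(1+h\Lambda)^{-1}$
induces a contraction on $\LL^p_\varsigma$.
Its adjoint is obtained by replacing $\mu$ with $\mu^{\mathsf T}$.
\end{enumerate}
\end{lemma}

\begin{proof}
`(i)'.
The form $\gt+\zeta(\cdot,\cdot)$ is bounded and coercive on $W^{1,2}_\Gamma$,
so $\zeta+\Lambda$ is invertible by the Lax--Milgram lemma.
If $(\zeta+\Lambda)u=f$, then $\zeta\|u\|^2+\gt[u,u]=(f,u)$.
The real part gives $\RRe\gt[u,u]\le\|f\|\,\|u\|$, and then \eqref{e-sector}
gives $|\zeta|\,\|u\|^2\le(1+\kappa)\|f\|\,\|u\|$.

`(ii)'.
As $\mu$ is real, $R_h$ commutes with complex conjugation.
Let $f\in\LL^2$ be real with $f\le1$, and let $u=R_hf$.
Choose $\Phi$ as in Lemma~\ref{l-trace}(ii), nondecreasing, zero on
$(-\infty,1]$ and positive on $(1,\infty)$.
Then
\[
\int(u-f)\,\Phi(u)\,dm=-h\int_\Omega\Phi'(u)\,\mu\nabla u\cdot\nabla u\,dx\le0 .
\]
The integrand on the left is positive where $u>1$ and zero elsewhere.
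So $u\le1$.
If $f$ is complex with $|f|\le1$, apply this to $\RRe(e^{i\theta}f)$ for all
rational $\theta$ to get $|R_hf|\le1$.
This is the case $p=\infty$.
The adjoint form of $\gt$ belongs to $\mu^{\mathsf T}$, hence so does $R_h^*$.
The case $p=1$ follows by duality, and the rest by the Riesz--Thorin theorem.
\end{proof}

Thus $\Lambda$ is $m$-accretive in $\LL^2_\varsigma$, and $-\Lambda$ generates
the semigroup $e^{-t\Lambda}f=\lim_{n}R_{t/n}^nf$.
Let $p\in(1,\infty)$.
By Lemma~\ref{l-resolvent}(ii) and Fatou's lemma, $e^{-t\Lambda}$ induces a
contraction semigroup on $\LL^p_\varsigma$.
It is strongly continuous, because for $f\in\LL^\infty$ one has
$e^{-t\Lambda}f\to f$ boundedly and in $\LL^2$ as $t\downarrow0$.
Let $-\Lambda_p$ be its generator.
Taking Laplace transforms gives $(1+h\Lambda_p)^{-1}=R_h$.
By definition, $A_p$ is the operator $\Lambda_p$ obtained for $\varsigma=1$.

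\begin{lemma}\label{l-mult}
One has $\Lambda_p=\varsigma A_p$ for all $p\in(1,\infty)$.
\end{lemma}

\begin{proof}
The graph of $\Lambda_p$ is $\{(R_1f,f-R_1f):f\in\LL^p\}$.
The pairs with $f\in\LL^\infty$ are dense in it, and they are precisely the
pairs of bounded functions in the graph of $\Lambda$.
The same holds for $A_p$ and $A_2$.
Since $\Lambda=\varsigma A_2$, the isomorphism $(u,v)\mapsto(u,\varsigma v)$ of
$\LL^p\times\LL^p$ maps the dense set for $A_p$ onto that for $\Lambda_p$.
Now take closures.
\end{proof}

\section{Linear parabolic equations}\label{s-parabolic}

\subsection{Discrete time}
Fix $N\in\N$.
For a Banach space $X$ let $\ell^s(X)$ be $X^N$ with the norm
$(\sum_n\|f_n\|^s)^{1/s}$.
If $R$ is a bounded operator on $X$, define the linear operator $\cD_R$ on
$X^N$ by
\begin{equation}\label{e-D}
(\cD_Rf)_n=u_n-u_{n-1},\qquad\text{where}\quad u_0=0,\quad u_n=Ru_{n-1}+f_n .
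\end{equation}
Explicitly, $(\cD_Rf)_n=f_n+\sum_{k<n}(R^{n-k}-R^{n-k-1})f_k$.
So the adjoint of $\cD_R$ is $\cD_{R^*}$ conjugated by the reversal
$n\mapsto N+1-n$, and for $s\in(1,\infty)$ one has
\begin{equation}\label{e-dual}
\|\cD_R\|_{\ell^s(X)\to\ell^s(X)}
=\|\cD_{R^*}\|_{\ell^{s'}(X^*)\to\ell^{s'}(X^*)} .
\end{equation}

The next proposition is the heart of the proof.
In it $Y$ is a finite measure space and $(Z,|\cdot|)$ is a Banach space.
We regard $f\in L^1(Y;Z)^N$ as a function on $\{1,\dots,N\}\times Y$.
We write $\omega$ for the product of the counting measure and the measure
of~$Y$, and $\|f\|_r$ for the norm in $L^r(\omega;Z)$.

\begin{proposition}\label{p-extra}
Let $R$ be a linear contraction on $L^1(Y;Z)$ and let $q\in(1,\infty)$.
Suppose that $\|\cD_Rf\|_q\le K\|f\|_q$ for all $f\in L^q(\omega;Z)$.
Then
\begin{equation}\label{e-weak}
\omega\{|\cD_Rf|>\lambda\}\le\frac{2+K^q}{\lambda}\,\|f\|_1
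\end{equation}
for all $f\in L^1(\omega;Z)$ and $\lambda>0$.
Consequently, for each $r\in(1,q]$ the operator $\cD_R$ is bounded on
$L^r(\omega;Z)$, with a bound which depends only on $r$, $q$ and $K$.
\end{proposition}

\begin{proof}
Put $w_0=0$ and define successively, for $n=1,\dots,N$,
\[
y_n=Rw_{n-1}+f_n,\qquad
g_n=\frac{\lambda}{\max(\lambda,|y_n|)}\,y_n,\qquad
w_n=y_n-g_n .
\]
Pointwise, $g_n$ and $w_n$ are nonnegative multiples of $y_n$, so
$|g_n|+|w_n|=|y_n|$.
Since $R$ is a contraction,
\[
\|g_n\|_{L^1(Y;Z)}+\|w_n\|_{L^1(Y;Z)}
\le\|w_{n-1}\|_{L^1(Y;Z)}+\|f_n\|_{L^1(Y;Z)} .
\]
Summation over $n$ gives $\|g\|_1\le\|f\|_1$.
Furthermore, $|g|\le\lambda$, with equality wherever $w\ne0$.
Hence
\[
\|g\|_q^q\le\lambda^{q-1}\|f\|_1
\qquad\text{and}\qquad
\omega\{w\ne0\}\le\lambda^{-1}\|f\|_1 .
\]
Now $w_n=Rw_{n-1}+(f_n-g_n)$, which by \eqref{e-D} means that
\[
(\cD_Rf)_n-(\cD_Rg)_n=w_n-w_{n-1}.
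\]
So $\cD_Rf=\cD_Rg$ outside a set of measure at most $2\,\omega\{w\ne0\}$.
By Chebyshev's inequality,
\[
\omega\{|\cD_Rf|>\lambda\}
\le2\,\omega\{w\ne0\}+\lambda^{-q}K^q\|g\|_q^q
\le\frac{2+K^q}{\lambda}\,\|f\|_1 .
\]

Marcinkiewicz's theorem states that a sublinear operator of weak types $(1,1)$
and $(q,q)$ is bounded on $L^r$ for $1<r<q$, with a bound depending only on
$r$, $q$ and the two weak type constants \cite[Section~I.4]{Ste}.
Given $f\in L^r(\omega;Z)$, write $f=|f|\,e$ with $|e|\le1$.
Apply the theorem to the map $\varphi\mapsto|\cD_R(\varphi e)|$ on scalar
functions, and take $\varphi=|f|$.
\end{proof}

\begin{proposition}\label{p-discrete}
Let $p,s\in(1,\infty)$.
There is a $C$, depending only on $p$, $s$ and $\kappa$, such that $\cD_{R_h}$
has norm at most $C$ on $\ell^s(\LL^p_\varsigma)$ for all $h>0$ and $N\in\N$.
\end{proposition}

\begin{proof}
By \eqref{e-dual} and Lemma~\ref{l-resolvent}(ii), the assertion for $(p,s)$ and
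$\mu$ is equivalent to that for $(p',s')$ and $\mu^{\mathsf T}$.
Note that $\mu^{\mathsf T}$ satisfies Assumption~\ref{a-coeff} with the same
constants.

`$s=p=2$'.
Put $f_n=0$ for $n>N$ and continue the recursion \eqref{e-D} with $R=R_h$.
The sequence $(u_n)$ is bounded.
For $|z|<1$ the series $\hat u(z)=\sum u_nz^n$ and $\hat f(z)=\sum f_nz^n$
satisfy $\hat u=zR_h\hat u+\hat f$.
Hence, with $\zeta=(1-z)/h$,
\[
\sum_{n\ge1}(u_n-u_{n-1})z^n=(1-z)(1-zR_h)^{-1}\hat f(z)
=\big(1-z+z\,\zeta(\zeta+\Lambda)^{-1}\big)\hat f(z).
\]
Since $\RRe\zeta>0$, the operator on the right has norm at most $3+\kappa$ by
Lemma~\ref{l-resolvent}(i).
Parseval's identity on the circles $|z|=r$, with $r\uparrow1$, gives the
assertion with $C=3+\kappa$.

`$s=p$'.
For $p<2$ apply Proposition~\ref{p-extra} with $Y=(\Omega\cup\Gamma,m)$, $Z=\C$
and $q=2$.
The case $p>2$ follows by duality.

`$s\ne p$'.
For $s<p$ apply Proposition~\ref{p-extra} with $Y$ a single point of mass one,
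$Z=\LL^p_\varsigma$ and $q=p$.
The case $s>p$ follows by duality, since then $s'<p'$.
\end{proof}

\subsection{Continuous time}
Let $J=(0,T)$ be bounded, $s\in(1,\infty)$ and $\alpha\in(\frac1s,1]$.
The space $L^s_\alpha(J;X)$ is defined by the norm
$\|t^{1-\alpha}f\|_{L^s(J;X)}$, and $W^{1,s}_\alpha(J;X)$ consists of all $u$
with $u,u'\in L^s_\alpha(J;X)$.
By H\"older's inequality $L^s_\alpha(J;X)$ embeds into $L^1(J;X)$.
In particular, $u\mapsto u(0)$ is well defined and continuous on
$W^{1,s}_\alpha(J;X)$.

\begin{definition}
A closed, densely defined operator $A$ in $X$ has \emph{maximal parabolic
regularity} if the following holds for all such $T$, $s$ and $\alpha$.
For each $f\in L^s_\alpha(J;X)$, exactly one
$u\in W^{1,s}_\alpha(J;X)\cap L^s_\alpha(J;\dom(A))$ satisfies
\begin{equation}\label{e-cauchy}
u'+Au=f,\qquad u(0)=0 .
\end{equation}
\end{definition}

It remains to let the step size tend to zero, which is Rothe's method, and to
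insert the weight.
That the weight does not affect maximal regularity is due to Pr\"uss and
Simonett \cite{PS}; we include the short argument needed here.

\begin{theorem}\label{t-main}
Adopt Assumptions~{\rm\ref{a-gamma}}, {\rm\ref{a-sigma}} and
{\rm\ref{a-coeff}}, and let $p\in(1,\infty)$.
Then $\varsigma A_p$ has maximal parabolic regularity on $\LL^p$.
\end{theorem}

\begin{proof}
The assertion is invariant under equivalent norms, so we work in
$X=\LL^p_\varsigma$.
Put $A=\varsigma A_p$.
By Lemma~\ref{l-mult}, $-A$ generates a contraction semigroup on $X$ and
$(1+hA)^{-1}=R_h$.
Any solution $u\in W^{1,1}(J;X)\cap L^1(J;\dom(A))$ of \eqref{e-cauchy} is given
by Duhamel's formula.
So it is unique, and
\begin{equation}\label{e-duhamel}
\|u(t)\|_X\le\int_0^t\|f(\tau)\|_X\,d\tau .
\end{equation}
We prove existence, and write $\|\cdot\|$ for the norm of $L^s(J;X)$.

`$\alpha=1$'.
Let $h=T/N$ and let $f_n$ be the mean of $f$ over $I_n=((n-1)h,nh)$.
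Put $u_0=0$, $u_n=R_h(u_{n-1}+hf_n)$ and $v_n=(u_n-u_{n-1})/h$.
Then $u_n\in\dom(A)$,
\[
v_n+Au_n=f_n
\qquad\text{and}\qquad
(v_n)_n=\cD_{R_h}\big((R_hf_n)_n\big).
\]
Let $f^h$, $u^h$ and $v^h$ be the step functions with the values $f_n$, $u_n$
and $v_n$ on $I_n$.
Then $f^h\to f$ in $L^s(J;X)$ as $N\to\infty$, and
Proposition~\ref{p-discrete} gives $\|v^h\|\le C\|f^h\|\le C\|f\|$.
As $L^s(J;X)$ is reflexive, $v^h$ converges weakly along a subsequence to
some $v$.
Put $u(t)=\int_0^tv$.
For $t\in I_n$ one has $u^h(t)-\int_0^tv^h=(nh-t)v_n$, and this function of $t$
has norm at most $h\|v^h\|$.
Hence $u^h\to u$ and $Au^h=f^h-v^h\to f-v$ weakly along the subsequence.
The pairs $(w,Aw)$ with $w\in L^s(J;\dom(A))$ form a closed, and therefore
weakly closed, subspace of $L^s(J;X)^2$.
So $u\in W^{1,s}(J;X)\cap L^s(J;\dom(A))$ solves \eqref{e-cauchy}, and
\begin{equation}\label{e-mr}
\|u'\|\le C\|f\|,\qquad\|Au\|\le(1+C)\|f\| .
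\end{equation}

`$\alpha<1$'.
First let $f\in L^s(J;X)$ and let $u$ be the solution just found.
Hardy's inequality
$\|t^{-\alpha}\int_0^t\varphi\|_{L^s(J)}
\le(\alpha-\frac1s)^{-1}\|t^{1-\alpha}\varphi\|_{L^s(J)}$
and \eqref{e-duhamel} give $\|t^{-\alpha}u\|\le c\,\|t^{1-\alpha}f\|$.
Therefore $w=t^{1-\alpha}u$ belongs to $W^{1,s}(J;X)\cap L^s(J;\dom(A))$ and
solves
\[
w'+Aw=t^{1-\alpha}f+(1-\alpha)t^{-\alpha}u,\qquad w(0)=0 .
\]
By uniqueness, \eqref{e-mr} applies to $w$, so
$\|t^{1-\alpha}Au\|\le c\,\|t^{1-\alpha}f\|$.
Since $u'=f-Au$ and $t^{1-\alpha}\le Tt^{-\alpha}$, we obtain
\[
\|t^{1-\alpha}u\|+\|t^{1-\alpha}u'\|+\|t^{1-\alpha}Au\|\le c\,\|t^{1-\alpha}f\| .
\]
Finally, $L^s(J;X)$ is dense in $L^s_\alpha(J;X)$, so the solution operator
extends by continuity to all $f\in L^s_\alpha(J;X)$.
\end{proof}

\section{Concluding remarks}\label{s-conclud}

\begin{rem}
With $\varsigma=\varepsilon^{-1}$ and the right-hand side $\varepsilon^{-1}f$,
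Theorem~\ref{t-main} solves \eqref{e-first}--\eqref{e-last}.
Nonzero initial values, lower order boundary terms and quasilinear equations are
treated on the basis of this theorem in \cite[Sections~3 and~4]{EMR}.
\end{rem}

\begin{rem}
Section~\ref{s-parabolic} uses only that $\zeta(\zeta+\Lambda)^{-1}$ is
uniformly bounded on $L^2$ for $\RRe\zeta>0$, and that $(1+h\Lambda)^{-1}$ is
contractive on $L^1$ and $L^\infty$.
These properties pass to the adjoint.
On a finite measure space the argument therefore proves Lamberton's theorem
itself, also for semigroups which are neither positive nor real.
\end{rem}

\begin{rem}
In the norm of $\LL^p_\varsigma$, the constant in \eqref{e-mr} depends only on
$p$, $s$ and $\mu^\bullet/\mu_\bullet$, and not on $T$, $\varsigma$ or the
geometry.
We have not tried to optimize it; for good explicit bounds when $s=p$ see
\cite{EGH}.
The lower bound in Assumption~\ref{a-sigma} was never used.
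That it is dispensable is known from \cite{BER}.
\end{rem}

\begin{thebibliography}{CJLL}

\bibitem[BHV]{BHV}
R.~Ba\~nuelos, M.~Hormozi and A.~Volberg,
The Br\'ezis--Strauss decomposition and its applications.
Preprint, 2026, arXiv:2612.06870.

\bibitem[BER]{BER}
T.~B\"ohnlein, M.~Egert and J.~Rehberg,
Bounded functional calculus for divergence form operators with dynamical
boundary conditions.
arXiv:2406.09583.

\bibitem[BS]{BS}
H.~Br\'ezis and W.A.~Strauss,
Semi-linear second-order elliptic equations in $L^1$.
\emph{J. Math. Soc. Japan} \textbf{25} (1973), 565--590.

\bibitem[Cha]{Cha}
R.V.~Chacon,
On the ergodic theorem without assumption of positivity.
\emph{Bull. Amer. Math. Soc.} \textbf{67} (1961), 186--190.

\bibitem[CO]{CO}
R.V.~Chacon and D.S.~Ornstein,
A general ergodic theorem.
\emph{Illinois J. Math.} \textbf{4} (1960), 153--160.

\bibitem[CJLL]{CJLL}
R.~Chen, R.~Jiang, B.~Li and H.-Q.~Li,
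The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian
manifolds.
Preprint, 2026, arXiv:2609.23503.

\bibitem[Dor]{Dor}
G.~Dore,
Maximal regularity in $L^p$ spaces for an abstract Cauchy problem.
\emph{Adv. Differential Equations} \textbf{5} (2000), 293--322.

\bibitem[EGH]{EGH}
M.~Egert, J.~Giesselmann and M.~Hoffmann,
Quantitative maximal $L^p$-regularity for generators of real contraction
semigroups.
Preprint, 2026, arXiv:2610.23357.

\bibitem[EMR]{EMR}
A.F.M.~ter Elst, M.~Meyries and J.~Rehberg,
Parabolic equations with dynamical boundary conditions and source terms on
interfaces.
\emph{Ann. Mat. Pura Appl.} \textbf{193} (2014), 1295--1318; arXiv:1206.0600.

\bibitem[GT]{GT}
D.~Gilbarg and N.S.~Trudinger,
\emph{Elliptic partial differential equations of second order}.
Second edition, Springer, Berlin, 1983.

\bibitem[Lam]{Lam}
D.~Lamberton,
\'Equations d'\'evolution lin\'eaires associ\'ees \`a des semi-groupes de
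contractions dans les espaces $L^p$.
\emph{J. Funct. Anal.} \textbf{72} (1987), 252--262.

\bibitem[Ouh]{Ouh}
E.M.~Ouhabaz,
Weak type $(1,1)$ estimates for Riesz transforms of elliptic operators and
magnetic Schr\"odinger operators.
Preprint, 2026, arXiv:2610.19469.

\bibitem[OSS]{OSS}
Y.~Ouyang, D.~Spector and C.B.~Stockdale,
A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on
$\R^n$.
Preprint, 2026, arXiv:2608.18068.

\bibitem[PS]{PS}
J.~Pr\"uss and G.~Simonett,
Maximal regularity for evolution equations in weighted $L_p$-spaces.
\emph{Arch. Math.} \textbf{82} (2004), 415--431.

\bibitem[Ste]{Ste}
E.M.~Stein,
\emph{Singular integrals and differentiability properties of functions}.
Princeton University Press, Princeton, 1970.

\end{thebibliography}

\end{document}
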